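\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\pf}{{\noindent \bf Proof: }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\begin{document}

\title{Subdivisions of planar 3-degenerate graphs of order $(1-o(1))d$ in graphs of minimum degree $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimum degree $d$ is shown to force a subdivision of \emph{every} planar 3-degenerate graph on $(1-o(1))d$ vertices, however large its degrees are. This is the asymptotic form of a conjecture of Diwan. The same hypothesis forces every planar graph on $(3/4-o(1))d$ vertices as a subdivision, and every planar graph on $(1-o(1))d$ vertices as a minor. We also settle two of Diwan's questions on the graphs of order $n$ whose subdivisions are forced by minimum degree $n-1$. They do not include all planar graphs, and their maximum size is $(1+o(1))\,n\ln n/\ln\ln n$.
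\end{abstract}

\section{Introduction}

By theorems of Dirac~\cite{Di} and Pelik\'an~\cite{P}, minimum degree 3 forces a subdivision of $K_4$, and minimum degree 4 forces a subdivision of $K_5$ minus an edge. Following Diwan~\cite{D}, call a graph $H$ \emph{good} if minimum degree $|H|-1$ forces a subdivision of $H$. Complete graphs show that no smaller degree can suffice. The known good graphs include any number of triangles on a common edge (Mader~\cite{M1}), wheels (Turner~\cite{T}), and certain subcubic graphs with an added apex (Liu and Yoo~\cite{LY}). Diwan showed that minimum degree $d$ forces a subdivision of some 3-degenerate graph with $d+1$ vertices and $3d-3$ edges. He conjectured that all planar maximal 3-degenerate graphs are good, and verified this up to order 7. He also asked whether all maximal planar graphs are good, and how many edges a good graph of order $n$ can have, suggesting $3n-6$ as a possible answer.

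The closest results for large graphs concern bipartite graphs or minors. Haslegrave, Kim and Liu~\cite{HKL} proved that average degree $(1+o(1))|H|$ forces a subdivision of $H$ if $H$ is bipartite, has bounded degree and has small separators. For planar $H$ of bounded degree, passing to a bipartite subdivision gives the bound $(2+o(1))|H|$. They also proved that average degree $(3/2+o(1))|H|$ forces any planar $H$ as a minor; see also~\cite{HNW}. Norin and Turcotte~\cite{NT}, working on a question of Seymour, showed that minimum degree $|H|-1$ forces $H$ as a minor if $H$ is large and bipartite, has bounded degree and has strongly sublinear separators. For subdivisions of arbitrary planar graphs, the only earlier bounds we know are large multiples of $|H|$, obtained from linkage theorems~\cite{BT,TW}.

Our main result, Theorem~\ref{main}, is that Diwan's conjecture holds asymptotically. Minimum degree $(1+o(1))|H|$ forces a subdivision of every planar 3-degenerate graph $H$, even if $H$ has vertices adjacent to all the others. The same bound holds for planar graphs of bounded degree, and $(4/3+o(1))|H|$ suffices for all planar graphs. It follows that minimum degree $(1+o(1))|H|$ forces every planar $H$ as a minor (Theorem~\ref{minor}). We do not prove the exact form of the conjecture. We do answer the two questions: infinitely many maximal planar graphs are not good (Theorem~\ref{bad}), and the maximum size of a good graph of order $n$ is $(1+o(1))\,n\ln n/\ln\ln n$ (Theorem~\ref{size}).

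The main difficulty is that two vertices of $H$ may each need nearly all their neighbors in the host graph. Section~3 reduces an arbitrary host to a structure on $O(d)$ vertices. Section~4 cuts $H$ into bounded pieces, each attached to at most two vertices of large degree, and finds fractional packings of these pieces. Section~5 places all the vertices of large degree in one cluster of a regular partition and rounds the packings.

\section{Notation}

Graphs are finite and simple. We write $|G|$ and $e(G)$ for the order and size of $G$, and call $e(G)/|G|$ its \emph{density}. For $Y\subseteq V(G)$, the set $N[Y]$ consists of $Y$ and all neighbors of its vertices, and $N(Y)=N[Y]\setminus Y$. The \emph{volume} of $Y$ is the sum of the degrees of its vertices. A \emph{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its order is $|A\cap B|$. The vertices of a minor correspond to disjoint connected \emph{branch sets}. A graph is \emph{3-degenerate} if its vertices can be ordered so that each has at most 3 earlier neighbors. We omit floors and ceilings that do not matter.

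We use the Four Color Theorem and the following results. Other known results are stated where they are needed.
\begin{enumerate}
\item[(A)] A graph of density at least $2k$ has a $k$-connected subgraph~\cite{M2}.
\item[(B)] In a $10k$-connected graph, any $k$ disjoint pairs of vertices can be joined by disjoint paths~\cite{TW}.
\item[(C)] For every $\gamma>0$ there is $k$ such that every planar graph $H$ has a set of at most $\gamma|H|$ vertices whose deletion leaves components of order at most $k$~\cite{LT}.
\item[(D)] For all $k$ and $\gamma>0$ there is $\zeta>0$ with the following property~\cite{K}. Let the edges of a hypergraph have size at most $k$ and nonnegative weights. Suppose the edges containing any one vertex have total weight at most 1, and those containing any two given vertices have total weight at most $\zeta$. Then there is a matching whose size is at least $1-\gamma$ times the total weight.
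\end{enumerate}

\section{Towers}

Fix $0<\eps<1/200$, and put $\ell=\lceil 2/\eps\rceil$ and $\theta=(\eps/2)^{\ell+1}/100$. In this section and in the proof of Theorem~\ref{main}, $G$ runs through a sequence of graphs with a parameter $d\to\infty$. Asymptotic notation refers to this sequence, constants do not depend on $d$, and we pass to subsequences freely.

A set $F\subseteq V(G)$ is \emph{flexible} if the following holds. Let $Z$ be a set of at most $10d$ vertices, and let $J$ be any graph on $F\cap Z$ with maximum degree $O(1)$ and at most $9d$ edges. Then the ends of all but $o(d)$ edges of $J$ can be joined by internally disjoint paths of $G$ with no internal vertex in $Z$.

A \emph{tower} in $G$ consists of vertex sets $U_0\subseteq\cdots\subseteq U_\ell$ and $F,R\subseteq U_\ell\setminus U_0$ such that:
\begin{enumerate}
\item $|U_0|\ge\eps d$ and $|U_\ell|=O(d)$.
\item For $j<\ell$, every vertex of $U_j\setminus(F\cup R)$ has at least $(1-7\eps)d$ neighbors in $U_{j+1}$.
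\item $F$ is flexible, and every vertex of $R$ has at least $3d$ neighbors in $U_\ell$.
\end{enumerate}
We show that a graph of minimum degree $d$ contains either a tower or the subdivision we want.

\begin{lem}\label{levels}
Let $G$ have order $n$ and at most $\theta n$ vertices of degree less than $d$. Let $B$ be a set of volume at most $10\theta nd$ containing these vertices. Then there are sets $V_{-1}\subseteq V_0\subseteq\cdots\subseteq V_\ell=V(G)\setminus B$ such that $|V_{-1}|\ge 3n/4$ and, for $j<\ell$, every $v\in V_j$ has at least $(1-\eps)\deg(v)$ neighbors in $V_{j+1}$.
\end{lem}

\pf Let $V_j$ consist of all vertices of $V_{j+1}$ with this property. At each step the volume of the complement grows by a factor of at most $1+1/\eps\le 2/\eps$. So the complement of $V_{-1}$ has volume at most $nd/10$, and has at most $n/10+\theta n$ vertices.
\qed

We first treat graphs with no dense minor. The next lemma uses a random contraction, in the spirit of the density increment arguments in~\cite{KO,NPS}.

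\begin{lem}\label{light}
For all $K\ge1$ and $0<\gamma\le1$ there is $\beta>0$ such that the following holds for large $D$. Let $G$ have order $n$, maximum degree at most $D$, and no minor of density greater than $KD$. Call a path $pvu$, traversed from $p$, \emph{light} if $p$ and $u$ have at most $\beta D$ common neighbors. Then there are at most $\gamma nD^2$ light paths.
\end{lem}

\pf Put $t=10^6K/\gamma^2$ and $\beta=\gamma^2/(4t^2)$, and suppose there are more light paths. A \emph{chain} from $u$ to $u'$ is a path $uvpv'u'$ such that $pvu$ and $pv'u'$ are light. By the Cauchy--Schwarz inequality there are at least $\gamma^2nD^4-4nD^3$ chains.

Call $(u,u')$ \emph{heavy} if there are more than $D^3/t^2$ chains from $u$ to $u'$. For each $u$ there are at most $t^2D$ heavy pairs $(u,u')$. Choosing $u,v,p,u',v'$ in this order, we see that at most $nD^2\cdot t^2D\cdot\beta D=\gamma^2nD^4/4$ chains have heavy ends. Hence at least $\gamma^2nD^4/2$ chains do not.

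Independently give each vertex label 0, 1 or 2 with probability $1/t$, $1/3$ and $1/3$ respectively, and otherwise no label. Then independently mark each edge with labels $0,1$ with probability $t/(10D)$, and each edge with labels $1,2$ with probability $1/(10D)$. If a vertex of label $i\in\{1,2\}$ has exactly one marked edge to a vertex of label $i-1$, that vertex is its parent. Each vertex of label 0, together with its children and grandchildren, is a branch set of a minor $G^*$. The expected order of $G^*$ is $n/t$.

A chain $uvpv'u'$ is \emph{present} if its labels are $0,1,2,1,0$ and the edges $uv$, $vp$, $v'u'$ are marked. This has probability $1/(27000D^3)$. Condition on this event for a chain whose ends are not heavy. The expected number of further marked edges from $v$, $p$ or $v'$ to the next smaller label is at most $3/10+o(1)$. The expected number of other present chains $uwqw'u'$ is at most the sum of the following terms.
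\begin{enumerate}
\item If $w=v$ and $w'=v'$, the term is $D\cdot 1/(10D)=1/10$.
\item If $w=v$ and $q=p$, it is $\beta D\cdot t/(10D)=\beta t/10$.
\item In the remaining cases in which exactly one of $w=v$, $w'=v'$ holds, we choose $q$ and then use lightness. The term is $2\beta D^2\cdot t/(100D^2)=\beta t/50$.
\item If $w\ne v$ and $w'\ne v'$, it is $(D^3/t^2)\cdot t^2/(1000D^3)=1/1000$.
\end{enumerate}
So with conditional probability at least $1/2$ there is no such edge and no such chain. Then $pv'$ joins the branch sets of $u$ and $u'$, and each edge of $G^*$ arises in this way at most twice. The expected size of $G^*$ is therefore at least $\gamma^2nD/216000>KDn/t$, a contradiction.
\qed

\begin{lem}\label{nominor}
Let $K\ge1$ be a constant. Suppose $G$ has order $n$, at most $\theta n$ vertices of degree less than $d$, and no minor of density greater than $Kd$. Then $G$ contains a tower.
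\end{lem}

\pf The volume of $V(G)$ is at most $2Knd$. By the pigeonhole principle, there are constants $M\ge1$ and $M'$, with $M'$ as large as we wish in terms of $M,K,\eps$, such that the vertices with degrees in $(Md,M'd]$ have volume at most $\theta nd$. Let $Y$ be the set of vertices of degree at most $Md$, and $X$ the set of those of degree more than $M'd$. Call a subset of $Y$ \emph{small} if it has at most $\theta n/M$ vertices. Since $|X|\le 2Kn/M'$, the sets below whose sizes are bounded by multiples of $|X|$ are small.

\step{Step 1.} This step uses a standard greedy contraction, as in~\cite{OOW}. Let $Y^*$ be the set of vertices of $Y$ with at least $\eps d$ neighbors in $X$. Start with the edgeless graph $\Gamma$ on $X$. Suppose an unused $v\in Y^*$ has a neighbor $x\in X$ that is nonadjacent in $\Gamma$ to more than $\eps d/2$ other vertices of $N(v)\cap X$. Then use $v$, and join $x$ to all these vertices. Repeat this as long as possible. As $\Gamma$ is a minor of $G$, at most $2K|X|/\eps$ vertices are used. Also, $X$ can be ordered so that the set $Q(x)$ of later $\Gamma$-neighbors of any $x$ has size at most $2Kd$.

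Say that $x$ \emph{represents} an unused $v\in Y^*$ if it is among the first $\eps d/2$ vertices of $N(v)\cap X$. Then $Q(x)$ contains all but at most $\eps d$ vertices of $N(v)\cap X$. Put $\Lambda=6KM/(\eps\theta)$. Take a maximal family of disjoint \emph{blocks}, each consisting of $\Lambda d$ unused vertices with a common representative. At most $2\Lambda|X|/\eps$ unused vertices of $Y^*$ lie in no block.

For a block $S$ with representative $x$, let $R_S$ be the set of vertices of $Q(x)$ with at least $3d$ neighbors in $S$. At most $6Kd^2$ edges join $S$ to $Q(x)\setminus R_S$. So at most $\theta|S|/M$ vertices of $S$ have more than $\eps d$ neighbors there. Thus, outside two small sets, every $v\in Y^*$ lies in a block $S$, and $X(v)=N(v)\cap R_S$ contains all but at most $2\eps d$ vertices of $N(v)\cap X$. For $v\in Y\setminus Y^*$ put $X(v)=\emptyset$.

\step{Step 2.} Take a maximal family of disjoint connected subsets of $Y$, each with at most $(\ell+1)\lceil 2K/\eps\rceil$ vertices and more than $2Kd$ neighbors in $X$. It has at most $|X|$ members, since contracting $|X|$ of them would give a minor of density greater than $Kd$. So its union is small.

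\step{Step 3.} Apply Lemma~\ref{light} to $G[Y]$ with $D=Md$ and $\gamma=\eps^2\theta/M^3$. For $v\in Y$, let $P(v)$ consist of $v$ and the vertices that have more than $\beta D$ common neighbors with $v$ in $G[Y]$. Then $|P(v)|=O(d)$. Outside a small set, every $v\in Y$ starts at most $\eps^2d^2$ light paths. For such $v$, all but at most $\eps d$ of its neighbors in $Y$ have at most $\eps d$ neighbors in $Y\setminus P(v)$.

\smallskip
Let $B$ consist of these four small sets and the vertices whose degree is less than $d$ or lies in $(Md,M'd]$. Take the sets $V_j$ from Lemma~\ref{levels}. For $j<\ell$ and $v\in Y\cap V_j$, let $N_j(v)$ be the set of neighbors of $v$ in $Y\cap V_{j+1}$ that have at most $\eps d$ neighbors in $Y\setminus P(v)$. In both cases below we take $F=\emptyset$.

\step{Case 1.} Some $p\in Y\cap V_{-1}$ has $|N_{-1}(p)|\ge\eps d$. Put $L_0=N_{-1}(p)$. Suppose $j<\ell$ and $L_j$ is a union of $O(1)$ sets $N_{j-1}(v)$, and let $P$ be the union of the corresponding sets $P(v)$. Start with $L_{j+1}=\emptyset$. While some $w\in L_j$ has more than $\eps d$ vertices of $N_j(w)\cap P$ outside $L_{j+1}$, add $N_j(w)$ to $L_{j+1}$. This stops after $O(1)$ steps, since $|P|=O(d)$. Now every $w\in L_j$ has at most $3\eps d$ neighbors in $(Y\cap V_{j+1})\setminus L_{j+1}$.

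Next start with $R=\emptyset$. While some $w\in L_0\cup\cdots\cup L_{\ell-1}$ has $|X(w)\setminus R|>\eps d$, add $X(w)$ to $R$. Each such $w$ is joined to $p$ by a path in $Y\setminus B$ with at most $\ell+1$ vertices. By the maximality in Step 2, there are fewer than $\lceil 2K/\eps\rceil$ steps. Now every $w\in L_j$ with $j<\ell$ has at most $3\eps d$ neighbors in $X\setminus R$, and hence at least $(1-7\eps)d$ neighbors in $L_{j+1}\cup R$. Put $U_0=L_0$ and $U_j=R\cup L_0\cup\cdots\cup L_j$ for $j\ge1$. Adding to $U_\ell$ the blocks of the vertices that were used to build $R$ gives a tower.

\step{Case 2.} There is no such $p$. Then every $p\in Y\cap V_{-1}$ has at least $(1-3\eps)d$ neighbors in $X$, so it lies in a block and $|X(p)|\ge(1-5\eps)d$. Since $|Y\cap V_{-1}|\ge n/2$, some block $S$ has at least half its vertices in $V_{-1}$. Take $U_0=S\cap V_{-1}$, $R=R_S$, $U_j=U_0\cup R$ for $0<j<\ell$, and $U_\ell=S\cup R$.
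\qed

A dense minor can be used to route paths. This idea is due to Robertson and Seymour~\cite{RS} and Bollob\'as and Thomason~\cite{BT}, and we prove the version we need. Suppose $G$ has a $6t$-connected minor, with fixed branch sets. A \emph{cut} is a separation $(A,B)$ of order at most $t$ such that $B\setminus A$ contains a branch set. By connectivity, $B\setminus A$ then contains every branch set that misses $A\cap B$. A set $T$ of fewer than $t$ vertices is \emph{free} if no cut $(A,B)$ with $T\subseteq A$ has order less than $|T|$.

\begin{lem}\label{link}
Let $T$ be free, with $|T|\le t-2$.
\begin{enumerate}
\item There is a cut $(A,B)$ of order $|T|$ with $T\subseteq A$ such that $T\cup\{z\}$ is free for every $z\notin A$.
\item Any disjoint pairs of vertices of $T$ can be joined by disjoint paths with no internal vertex in $T$.
\end{enumerate}
\end{lem}

\pf Call a cut $(A,B)$ \emph{tight} if $T\subseteq A$ and its order is $|T|$. The cut $(T,V(G))$ is tight. If $(A,B)$ and $(A',B')$ are tight, the separations $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ have orders summing to $2|T|$. Some branch set avoids $A\cup A'$, so neither order is less than $|T|$, and both separations are tight cuts. Hence there is a tight cut $(A,B)$ with $A\supseteq A'$ for every tight cut $(A',B')$. If $T\cup\{z\}$ is not free, a cut showing this is tight, so $z\in A$.

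We prove the second statement by induction on $|G|$. Suppose a branch set in $B\setminus A$ contains an edge $xy$. Then $T$ is free in $G/xy$, since a cut showing otherwise would give a tight cut $(A',B')$ of $G$ with $x,y\in A'\cap B'$. Paths in $G/xy$ give the required paths in $G$. So we may assume all branch sets in $B\setminus A$ are single vertices. They span a $5t$-connected subgraph. By Menger's theorem and the freeness of $T$, there are $|T|$ disjoint paths from $T$ to this subgraph, each meeting it only at its end. Join these ends using (B).
\qed

\begin{lem}\label{tower}
Let $G$ have minimum degree at least $d$, and let $H$ be planar with $|H|\le(1-34\eps)d$. Then $G$ contains a tower or a subdivision of $H$.
\end{lem}

\pf Put $L=60/\theta$ and $L'=L+60$. If $|G|\le Ld$, take every $U_j$ to be $V(G)$. Otherwise we pass to a minimal side of a separation, much as in~\cite{NT}. Let $Y$ be a minimal set with $|Y|\ge Ld$ and $|N(Y)|\le60d$. Let $G_0$ be the subgraph induced by $N[Y]$, and $n=|G_0|$. At most $\theta n$ vertices have degree less than $d$ in $G_0$.

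Every separation $(A,B)$ of $G_0$ of order at most $30d$ has a side with at most $L'd$ vertices. Indeed, we may assume $A\setminus B$ contains at most $30d$ vertices of $N(Y)$. Then $Y'=Y\cap(A\setminus B)$ has $|N(Y')|\le60d$ in $G$. So either $|Y'|<Ld$ and $|A|\le L'd$, or $Y'=Y$ and $|B|\le60d$.

From now on we work in $G_0$. By Lemma~\ref{nominor} and (A), we may assume $G_0$ has an $(L'+200)d$-connected minor. If $|Z|\le10d$, then Lemma~\ref{link} applies to $G_0-Z$, with $t=20d$ and the branch sets that avoid $Z$. Every cut $(A,B)$ of $G_0-Z$ has $|B|>L'd$, and therefore
\begin{equation}\label{side}
|A\cup Z|\le L'd.
\end{equation}
Take the sets $V_j$ from Lemma~\ref{levels}, applied to the set of vertices of degree less than $d$.

\step{Case 1.} There are $U_0\subseteq V_0$ and $U_1'\subseteq V_1$, with $|U_0|=\eps d$ and $|U_1'|\le L'd$, such that every vertex of $U_0$ has at least $(1-\eps)d$ neighbors in $U_1'$. We build a tower with $R=\emptyset$. Call a set $S$ \emph{confined} if $|N[S]|\le L'd$.

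Suppose $1\le j<\ell$, and we have $U_{j-1}$ and a set $U_j'\subseteq V_j$ of size $O(d)$. Remove sets $S_1,S_2,\ldots$ from $U_j'\setminus U_{j-1}$, each being a largest confined subset, possibly empty, of what remains. Along a subsequence, every $|S_i|/d$ converges, and the limits have a finite sum. Hence there is a constant $h$, and an $h'$ tending slowly to infinity, such that $S=S_{h+1}\cup\cdots\cup S_{h'}$ has at most $\eps d$ vertices. Put
\[
U_j=U_{j-1}\cup(U_j'\setminus S),\qquad U_{j+1}'=V_{j+1}\cap N[S_1\cup\cdots\cup S_h].
\]
Put into $F$ the vertices of $U_j\setminus U_{j-1}$ outside $S_1\cup\cdots\cup S_h$. A confined set of these vertices has size at most $|S_{h'}|\le|U_j'|/h'=o(d)$. Finally let $U_\ell=U_{\ell-1}\cup U_\ell'$. For $j<\ell$, every vertex of $U_j\setminus F$ has at least $(1-2\eps)d$ neighbors in $U_{j+1}$. Every confined subset of $F$ has size $o(d)$.

It remains to show that $F$ is flexible. Given $Z$ and $J$, assign to as many incidences $(z,e)$ of $J$ as possible a neighbor of $z$ in $G_0-Z$, so that the assigned vertices are distinct and form a free set $T$. Let $(A,B)$ be the cut from Lemma~\ref{link}. If $(z,e)$ has no assigned vertex, then all neighbors of $z$ lie in $A\cup Z$. By (\ref{side}), such vertices $z$ form a confined set, so there are $o(d)$ of them. Thus all but $o(d)$ edges of $J$ have two assigned vertices, and Lemma~\ref{link} gives the paths.

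\step{Case 2.} There are no such sets. Then fewer than $\eps d$ vertices of $V_0$ have degree at least $\eps n$. Otherwise we could take $\eps d$ of them as $U_0$, and put each vertex of $V_1$ in $U_1'$ with probability $4d/(\eps n)$. Chernoff's bound would then give Case 1.

Take $Z=\emptyset$. Let $T\subseteq V_0$ be free with $|T|\le7d$, and let $(A,B)$ be its cut from Lemma~\ref{link}. Every vertex of $V_0\cap(A\setminus B)$ has at least $(1-\eps)d$ neighbors in $A\cap V_1$. By (\ref{side}) there are fewer than $\eps d$ such vertices, so $|A\cap V_0|<|T|+\eps d$. Hence $T\cup\{z\}$ is free for all but fewer than $\eps d$ vertices $z\in V_0\setminus T$.

The volume of $T$ is at most $8\eps dn$, so at most $n/4$ vertices have more than $32\eps d$ neighbors in $T$. We can therefore add to $T$ a vertex $z\in V_{-1}$ with at least $(1-33\eps)d$ neighbors in $V_0\setminus T$. We can then add up to $(1-34\eps)d$ of these neighbors one at a time, keeping the set free, as long as its size stays at most $7d$.

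Since $|H|+2e(H)\le7d$, we obtain disjoint stars, one with $\deg_H(v)$ leaves for each $v\in V(H)$, whose vertices form a free set. Joining their leaves by Lemma~\ref{link} gives a subdivision of $H$.
\qed

\section{Pieces}

A \emph{piece} is a graph $Q$ with two nonadjacent \emph{roots} $a,b$, such that $Q+ab$ is planar. The other vertices are \emph{inner}. We write $q\ge1$ for their number, and $\kappa$ for the number of common neighbors of the roots. Note that $e(Q)\le3q$. The piece is \emph{ordered} if its vertices have an ordering, starting with the roots, in which each has at most 3 earlier neighbors.

An \emph{$r$-coloring} of $Q$ is obtained by subdividing some edges once, and then properly coloring the result with $0,1,\ldots,r$ so that both roots have color 0. For a random $r$-coloring, let $s_r$ be the expected number of vertices of nonzero color, and $t_r$ the expected number of non-root vertices of color 0. For $\omega\ge q$, we say $Q$ has \emph{cost at most $\omega$} if there are random $r$-colorings for $r=1,2,3$ with
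\begin{equation}\label{cost}
s_r\le\omega,\qquad t_r\le\omega/r,\qquad t_2\le\omega-\kappa.
\end{equation}

\begin{lem}\label{color}
Every piece has cost at most $4q/3$. A piece that is ordered, or whose roots are isolated, has cost at most $q$.
\end{lem}

\pf We specify the colors of the inner vertices and subdivide the monochromatic edges. Unless stated otherwise, a new vertex gets color 1 if its neighbors have color 0, and color 0 if they do not.

\step{Case 1.} Suppose $Q$ is ordered. Take the inner vertices in order. Put a vertex in $P$ if it has at most one earlier neighbor in $P\cup\{a,b\}$. Otherwise put it in $P'$, where it has at most one earlier neighbor. Then $P'$ induces a forest, and $P\cup\{a,b\}$ induces a forest with at most $|P|$ edges and with $a,b$ in different components. In particular, no vertex of $P$ is adjacent to both roots, so $|P|\le q-\kappa$. Split $P$ into independent sets $W_0,W_1$, with no edge from $W_0$ to a root. Split $P'$ into independent sets $W_2,W_3$.

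For $r=1$, give $P,P'$ the colors $0,1$. Then $s_1,t_1\le q$.

For $r=2$, it suffices to get $s_2\le q$ and $t_2\le\min(|P|,q/2)$. If $|P|\le q/2$, give $P,W_2,W_3$ the colors $0,1,2$. If $|W_0|>q/2$, give $W_1,P',W_0$ the colors $0,1,2$. At most $|W_1|$ edges at the roots are subdivided, so $s_2\le q$ and $t_2\le|W_1|+|P'|<q/2$. In the remaining case $|W_0|\le q/2<|P|$. Give $W_0,P',W_1$ the colors $0,1,2$, so that $s_2+t_2\le q+|P'|\le3q/2$. Each new vertex may get color 0 or 2. If giving all of them color 0 yields $t_2\le q/2$, we are done. Otherwise choose their colors at random so that $t_2=q/2$.

For $r=3$, suppose one of $W_0,W_1$ has at most $q/3$ vertices. Give it color 0, and give the other three sets $W_i$ the colors $1,2,3$. Otherwise $|P'|<q/3$, and we give $W_0,W_1,P'$ the colors $1,2,3$. In both cases $s_3\le q$ and $t_3\le q/3$.

\step{Case 2.} Suppose the roots are isolated, so $\kappa=0$. Properly 4-color the inner vertices. Merging the best pair of classes leaves at most $q/2$ monochromatic edges. Merging the classes into two pairs in the best way leaves at most $q$. So for $r\le3$ there is an $r$-coloring with at most $q+q/r$ non-root vertices. Permuting all $r+1$ colors on these vertices at random gives (\ref{cost}) with $\omega=q$.

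\step{Case 3.} In general we may add edges so that $Q+ab$ is maximal planar. A 4-coloring of $(Q+ab)/ab$ splits the inner vertices into independent sets $W_0,\ldots,W_3$, with no edge from $W_0$ to a root. Put $w=|W_0|$, and let $e_0$ be the number of edges of $Q$ meeting $W_0\cup\{a,b\}$. Then $\kappa\le q-w$. Also $2w\le e_0\le2q$, since inner vertices have degree at least 2 and these edges form a planar bipartite graph. Permute the names of $W_1,W_2,W_3$ at random.

For $r=1$, give $W_0\cup W_1$ color 0 and the rest color 1. Then
\[
s_1=\frac{2(q-w)+e_0}{3}\le\frac{4q}{3},\qquad
t_1\le\frac{q+2w}{3}+\frac{3q-e_0}{3}\le\frac{4q}{3}.
\]
For $r=2$ and $w\le q/2$, give $W_0\cup W_1,W_2,W_3$ the colors $0,1,2$. Then $s_2=s_1$ and $t_2=(q+2w)/3\le\min(2q/3,\,4q/3-\kappa)$. If $w>q/2$, give $W_1,W_0,W_2\cup W_3$ the colors $0,1,2$. At most $2|W_1|$ edges at the roots are subdivided, so $s_2\le4q/3$. Since $W_1\cup W_2\cup W_3$ spans at most $3(q-w)$ edges, $t_2\le4(q-w)/3\le2q/3\le4q/3-\kappa$. For $r=3$, give $W_1,W_0,W_2,W_3$ the colors $0,1,2,3$. Then $s_3\le4q/3$ and $t_3\le q/3$.
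\qed

A \emph{team} is a set of objects called \emph{tokens}, of which one is \emph{plain}, $c$ are \emph{full} and $x$ are \emph{split}. A split token consists of an $a$-half and a $b$-half. Later, tokens will be sets of vertices: a full token will be joined to both roots, and each half to its own root. A \emph{template} is a subdivision of $Q$ with an assignment of each non-root vertex to the plain token, a full token or a half, such that:
\begin{enumerate}
\item Adjacent vertices go to different tokens.
\item Neighbors of $a$ go to full tokens or $a$-halves, and neighbors of $b$ go to full tokens or $b$-halves.
\end{enumerate}
Given nonnegative weights on templates, the \emph{load} of a token or a half is the weighted number of vertices assigned to it.

\begin{lem}\label{team}
If $Q$ has cost at most $\omega$, there are templates of total weight $(c+x/2)/\omega$ such that every token has load at most 1 and every half has load at most $1/2$. Each template uses at most 10 tokens, and has at most $6q$ non-root vertices and $8q$ edges.
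\end{lem}

\pf For $r\ge4$, properly color the inner vertices with four nonzero colors, so that $s_r=q$ and $t_r=0$. For every $r$, permute the nonzero colors at random. In expectation, each nonzero color now has at most $\omega/r$ vertices, of which at most $\kappa/r$ are adjacent to both roots. Below, $c$-colorings are omitted if $c=0$.

\step{Case 1.} Suppose $x=0$. Use the random $c$-coloring with total weight $c/\omega$. Send color 0 to the plain token and the other colors to the full tokens.

\step{Case 2.} Suppose $x=1$. Use the random $c$-coloring with total weight $c/(2\omega)$, and the random $(c+1)$-coloring with total weight $(c+1)/(2\omega)$. Send the colors $1,\ldots,c$ to the full tokens, which get load at most 1.

Send a vertex of color $c+1$ to the $a$-half if it is adjacent to $a$, and to the $b$-half otherwise. If it is adjacent to both roots, replace its edge to $b$ by a path through the plain token and then the $b$-half. Each half gets load at most $1/2$, and together they have spare room at least $(\omega-\kappa)/(2\omega)$. Use this room for color 0 of the $c$-colorings, dividing their weights as necessary. Send all other vertices of color 0 to the plain token. Its load is at most
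\[
\frac{(c+1)t_{c+1}+\kappa+\max(0,\,ct_c-\omega+\kappa)}{2\omega}.
\]
If the maximum is 0, this is at most 1. Otherwise we need $(c+1)t_{c+1}+ct_c+2\kappa\le3\omega$. For $c\in\{1,2\}$, one of the first two terms is $2t_2\le2\omega-2\kappa$, and the other is at most $\omega$. For $c\ge3$ we use $t_{c+1}=0$ and $\kappa\le\omega$.

\step{Case 3.} Suppose $x\ge2$. Pair up all but at most one of the split tokens, treat each pair as a full token, and apply Case 1 or 2. Order each pair at random. A vertex assigned to the pair goes to the $a$-half of the first token if it is adjacent to $a$, and to the $b$-half of the second otherwise. If it is adjacent to both roots, subdivide its edge to $b$ by a vertex in the $b$-half of the second token. Each of the four halves gets load at most $1/2$.

\smallskip
A coloring uses at most four nonzero colors and subdivides at most $3q$ edges. We added at most two more vertices for each inner vertex. This gives the last statement.
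\qed

\begin{lem}\label{cutup}
For all $\mu>0$ and $\Delta$ there is $k$ such that every planar graph $H$ has a set $W$ of at most $\mu|H|$ vertices, all of degree more than $\Delta$, and a spanning subgraph $H'$ missing at most $\mu|H|$ edges, with the following properties.
\begin{enumerate}
\item $W$ is independent in $H'$.
\item Every component of $H'-W$ has at most $k$ vertices, and has at most two neighbors in $W$ in $H'$. With these neighbors as roots, and isolated roots added if there are fewer than two, it forms a piece.
\item If $H$ is 3-degenerate, these pieces are ordered.
\end{enumerate}
\end{lem}

\pf The degrees of $H$ sum to at most $6|H|$. So a fixed finite, rapidly increasing sequence has consecutive terms $\Delta_1\ge\Delta$ and $\Delta_2$ such that at most $\mu|H|/3$ edges meet vertices with degrees in $(\Delta_1,\Delta_2]$. Delete these edges. Let $W$ be the set of vertices of degree more than $\Delta_2$ in $H$, so $|W|\le6|H|/\Delta_2$. By (C), deleting another $\mu|H|/3$ edges leaves the components outside $W$ with at most $k_1$ vertices each, where $k_1$ depends only on $\mu$ and $\Delta_1$.

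Delete the edges within $W$. If $H$ is 3-degenerate, also delete the edges from each vertex of $W$ to its earlier neighbors, so that $W$ can be moved to the front of the ordering. This removes at most $6|W|$ edges.

By planarity, at most $2|W|$ components have three or more neighbors in $W$, and at most $3|W|$ pairs occur as the neighborhood of a component. Delete the edges to $W$ from the former components, and from one component for each such pair $\{a,b\}$. That component supplies an $a$--$b$ path in $H$, so the remaining components at $\{a,b\}$ form pieces. The last two stages remove at most $(6+5k_1\Delta_1)|W|\le\mu|H|/3$ edges, as $\Delta_2$ is large.
\qed

\section{Planar graphs}

\begin{thm}\label{main}
For all $\eps>0$ and $\Delta$, the following holds when $d$ is sufficiently large. Every graph of minimum degree at least $d$ contains a subdivision of every planar graph $H$ that satisfies one of these conditions.
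\begin{enumerate}
\item $H$ is 3-degenerate and $|H|\le(1-\eps)d$.
\item $H$ has maximum degree at most $\Delta$ and $|H|\le(1-\eps)d$.
\item $|H|\le\frac34(1-\eps)d$.
\end{enumerate}
\end{thm}

\pf It suffices to prove this with $34\eps$ in place of $\eps$, for $\eps<1/200$. Suppose there is a sequence of counterexamples $(G,H)$ with $d\to\infty$. Put $\lambda=1$ in the first two cases and $\lambda=4/3$ in the third. Adding isolated vertices, we may assume $d/2\le|H|\le(1-34\eps)d/\lambda$. By Lemma~\ref{tower}, $G$ contains a tower, with $|U_\ell|\le Cd$ say. Choose a constant $\rho>0$ small compared with $\eps/C$, and then $\xi>0$ sufficiently small compared with $\rho$.

\step{Step 1. A cluster for the roots.} The sets $U_j,F,R$ divide $U_\ell$ into at most $4(\ell+1)$ classes. The degree form of the regularity lemma~\cite{KS} gives a subgraph $G'$ of $G[U_\ell]$, missing at most $\xi d$ vertices, with the following properties. Its vertex set is partitioned into $O(1)$ independent \emph{clusters} of equal size $m\le\xi d$, each inside one class. Every pair of clusters is $\xi$-regular, with edge density 0 or at least $\rho$. Every vertex of $G'$ keeps all but at most $\eps d$ of its neighbors in $U_\ell$. Let $\Gamma$ be the graph on the clusters formed by the pairs of positive edge density.

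Call a cluster \emph{ordinary} if it avoids $F\cup R$. There is one in $U_0$. Let $\sigma_j$ be the minimum of $2d$ and the numbers $m\deg_\Gamma(V)$ over ordinary clusters $V\subseteq U_j$. Since $\ell\ge2/\eps$, some $j<\ell$ has $\sigma_{j+1}\ge\sigma_j-\eps d$. Put $\sigma=\sigma_j$. Let $A$ be an ordinary cluster in $U_j$ of least degree, and let $\mathcal S$ be the set of its neighbors that lie in $U_{j+1}$. Then:
\begin{enumerate}
\item[(i)] Every vertex of $A$ has at least $(1-8\eps)d$ $G'$-neighbors in $\bigcup\mathcal S$.
\item[(ii)] $\min(2d,m|\mathcal S|)\le\sigma\le2d$.
\item[(iii)] Every $V\in\mathcal S$ outside $F$ has $m\deg_\Gamma(V)\ge\sigma-\eps d$.
\end{enumerate}
For $V\subseteq R$, (iii) follows from the third property of a tower. From now on we keep only the component of $\Gamma$ containing $A$.

\step{Step 2. A reserve.} Reserve $\rho m$ vertices in each cluster. For each cluster $V$ fix a neighbor $V^*$ in $\Gamma$. Let $V^\circ$ be the set of unreserved vertices of $V$ with at least $\rho^2m/2$ reserved neighbors in $V^*$, and call these vertices \emph{typical}. By regularity, $|V^\circ|\ge(1-2\rho)m$.

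There is a constant $\mu_0>0$ such that any $\mu_0d$ pairs of typical vertices can be joined by internally disjoint paths with reserved internal vertices. Indeed, suppose fewer than $\xi m$ reserved vertices have been used, and let $v_1\in V_1^\circ$ and $v_2\in V_2^\circ$. Take a $V_1^*$--$V_2^*$ path in $\Gamma$, or the walk $V_1^*V_1V_1^*$ if $V_1^*=V_2^*$. In its successive clusters choose disjoint sets of $\rho^2m/5$ unused reserved vertices, the first inside $N(v_1)$ and the last inside $N(v_2)$. By regularity, all but at most $\xi m$ vertices of each set can be reached through the preceding sets. This gives a $v_1$--$v_2$ path of length $O(1)$, and we repeat for the next pair.

By the pigeonhole principle there is $A'\subseteq A^\circ$ of size $\Omega(d)$ such that, for each cluster $V$, the numbers of $G'$-neighbors in $V$ of any two vertices of $A'$ differ by at most $\rho m$. Fix $\mu>0$ with $5\mu\le\mu_0$ and $2\mu d\le|A'|$, and take $k,W,H'$ from Lemma~\ref{cutup}. Identify $W$ with a subset of $A'$, and take any added isolated roots from $A'$ too. In the second case of the theorem $W$ is empty. So in every case, Lemma~\ref{color} shows that each piece has cost at most $\lambda q$.

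\step{Step 3. Many copies of one piece.} Let $G^+$ be obtained from $G'$ by joining every two vertices of $F$. A \emph{copy} of a piece $Q$ is a subdivision of $Q$ in $G^+$, with the prescribed roots $a,b\in A'$, that has at most $8q$ edges and at most $6q$ non-root vertices, all typical and outside $A$. Let $\Phi$ be any graph on $V(G)$ of maximum degree $O(1)$. We claim that $Q$ has at least $|H|/q$ copies whose sets of non-root vertices are pairwise disjoint, each set being independent in $\Phi$.

Tokens will be disjoint sets of $g=\rho m$ typical vertices, each inside a cluster. Neighborhoods in this step are taken in $G'$. In each $V\in\mathcal S$, form as many full tokens as possible from $N(a)\cap N(b)$. Also form as many split tokens as possible, with an $a$-half of size $g/2$ in $N(a)\setminus N(b)$ and a $b$-half of size $g/2$ in $N(b)\setminus N(a)$. Give a full token \emph{value} $g$ and a split token value $g/2$. The total value in $V$ is at least
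\[
\min\bigl(|N(a)\cap V^\circ|,\,|N(b)\cap V^\circ|\bigr)-2g\ \ge\ |N(a)\cap V|-5\rho m.
\]
By (i), we can select tokens of total value between $(1-9\eps)d$ and $d$. By (ii), they cover at most $\sigma$ vertices. Dropping some of them gives a set $\mathcal T$ of tokens with value at least $(1-12\eps)d$ and $g|\mathcal T|\le\sigma-2\eps d$.

In every cluster other than $A$, form as many plain tokens as possible from the typical vertices not covered by $\mathcal T$. Call two distinct tokens \emph{adjacent} if their clusters are adjacent in $\Gamma$ or both lie in $F$. By (iii), a token of $\mathcal T$ outside $F$ is adjacent to at least
\[
(1-3\rho)(\sigma-\eps d-m)/g\ \ge\ |\mathcal T|
\]
tokens.

We now put all of $\mathcal T$ into disjoint teams of pairwise adjacent tokens. The tokens of $\mathcal T$ in $F$, if any, form the first team, and one of them is declared plain. Take the other tokens $\tau\in\mathcal T$ in turn. If $\tau$ is adjacent to every member of some team, add it to that team. Otherwise $\tau$ has a non-neighbor in every team, and each team has at most one token outside $\mathcal T$. So at most $|\mathcal T|-1$ neighbors of $\tau$ lie in $\mathcal T$ or in a team. Hence $\tau$ has an unused plain neighbor, and these two start a new team.

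Apply Lemma~\ref{team} to each team. For each template of weight $y$ we embed $\lfloor(1-\eps)gy\rfloor$ copies, one at a time. There are $O(1)$ templates, so the number of copies is at least $(1-15\eps)d/(\lambda q)\ge|H|/q$.

To see that the embeddings exist, note that every token or half always has at least $\eps g/2$ unused vertices. A template involves $h\le20$ such sets. Any two of them from different tokens are completely joined in $G^+$, or lie in a $\xi$-regular pair of edge density at least $\rho$. By the counting lemma~\cite{KS}, there are $\Omega(d^h)$ transversals of these sets in which vertices from different tokens are adjacent. By a theorem of Erd\H{o}s~\cite{E}, an $h$-partite $h$-uniform hypergraph with $O(d)$ vertices and $\Omega(d^h)$ edges contains a complete one with parts of any given constant size. From sufficiently large parts we greedily choose $6q$ vertices each, with no two chosen vertices adjacent in $\Phi$. These contain the next copy, which proves the claim.

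\step{Step 4. One copy of almost every piece.} Take $\zeta$ from (D), for edges of size at most $6k+1$ and $\gamma=\mu/k$. We define a weighted hypergraph whose vertices are the pieces and the vertices of $G$. Take the pieces in turn. Let $\Phi$ consist of the pairs of vertices of $G$ that already carry weight at least $\zeta/2$, and apply Step 3 to the current piece $Q$. Each copy gives an edge, consisting of $Q$ and the non-root vertices of the copy. Divide weight 1 equally among these edges.

The piece $Q$ adds at most $q/|H|$ to the weight at any vertex of $G$, so all vertex weights stay at most 1. Consequently $\Phi$ always has maximum degree at most $12k/\zeta$, as Step 3 requires. Every pair ends with weight at most $\zeta/2+k/|H|\le\zeta$. By (D), all but at most $\mu d/k$ pieces have copies that are disjoint apart from their roots.

\step{Step 5. The remaining edges.} Let $J$ consist of the edges of these copies that are not in $G$. There are at most $8d$ of them, their ends lie in $F$, and $J$ has maximum degree $O(1)$. Let $Z$ consist of $A'$, the vertices of the copies and the reserved vertices, so $|Z|\le10d$. Since $F$ is flexible, we can replace all but $o(d)$ edges of $J$ by internally disjoint paths of $G$ whose internal vertices avoid $Z$.

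The pieces without a copy have at most $\mu d$ inner vertices and $3\mu d$ edges in total. Map their inner vertices to distinct vertices of $A'\setminus W$. We still need paths for their edges, for the edges of $E(H)\setminus E(H')$, and for the remaining edges of $J$. These are at most $5\mu d$ pairs of typical vertices, so Step 2 joins them. This gives a subdivision of $H$ in $G$, a contradiction.
\qed

\begin{thm}\label{minor}
For every $\eps>0$ and all sufficiently large $d$, every graph of minimum degree at least $d$ contains every planar graph of order at most $(1-\eps)d$ as a minor.
\end{thm}

\pf Let $H$ be such a planar graph and put $\Delta=\lceil6/\eps\rceil+2$. Replace each non-isolated vertex $v$ by a path on $\lceil\deg(v)/(\Delta-2)\rceil$ vertices. Distribute the edges at $v$ along this path in their cyclic order, with at most $\Delta-2$ at each vertex. The result is planar, has $H$ as a minor, and has maximum degree at most $\Delta$. Its order is at most $(1+\eps)|H|\le(1-\eps^2)d$, so Theorem~\ref{main} applies.
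\qed

\section{Good graphs}

In the second case of Theorem~\ref{main}, the order of $H$ cannot be raised to $d+1$. The obstruction is the identity that Grinberg~\cite{G} used to construct non-Hamiltonian planar graphs.

\begin{thm}\label{bad}
For every $i\ge0$ there is a maximal planar graph of order $25+9i$ and maximum degree at most 12 that is not good.
\end{thm}

\pf Grinberg's 3-connected cubic planar graph on 46 vertices has one face of length 9, and all its other faces have length 5 or 8 (see~\cite[p.~162]{BM}). Its dual is a maximal planar graph of order 25 in which exactly one degree is not congruent to 2 modulo 3. Gluing an icosahedron onto a face raises three degrees by 3 and adds nine vertices of degree 5, so it preserves this property. Do this $i$ times, each time after the first using a face of three newly added vertices. Let $H$ be the resulting graph and $n$ its order.

Suppose $K_{n-1,n-1}$ contains a subdivision of $H$. Let $A$ and $B$ be the sets of vertices of $H$ placed on the two sides. Let $e_A$ and $e_B$ be the numbers of edges of $H$ within them, and $e_{AB}$ the number between them. An edge within one side uses a vertex of the other side, so $|B|+e_A\le n-1$ and $|A|+e_B\le n-1$. That is, $e_A\le|A|-1$ and $e_B\le|B|-1$. Each of the $2n-4$ faces has an edge within $A$ or within $B$, so $e_A+e_B\ge n-2$. Hence both inequalities are equalities, and
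\[
\sum_{v\in A}(\deg(v)-2)=e_{AB}-2=\sum_{v\in B}(\deg(v)-2).
\]
Exactly one of these two sums is divisible by 3, a contradiction.
\qed

On the other hand, good graphs can be much denser than planar graphs. We need two more known results.
\begin{enumerate}
\item[(E)] A graph with $N$ vertices and $\alpha N^2$ edges contains the 1-subdivision of a complete graph of order $\lfloor\alpha^{3/2}\sqrt N\rfloor$~\cite{AKS,FS}. Here every edge is subdivided exactly once.
\item[(F)] Let $h\ge2$ be an integer. A graph of density $\delta\ge12h^2$ has either a subgraph with at most $3h^6\delta$ vertices and at least $\delta^2/(288h^4)$ edges, or a minor of density at least $h\delta/10$ whose branch sets have at most $h^2$ vertices. This is the density increment theorem of Norin, Postle and Song~\cite[Section~2]{NPS}, with their parameters $(k,\ell,\eps)$ set to $(h^2,h,1/(12h^2))$.
\end{enumerate}

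\begin{thm}\label{size}
The maximum size of a good graph of order $n$ is
\[
(1+o(1))\,\frac{n\ln n}{\ln\ln n}.
\]
\end{thm}

\pf Fix a small $\eps>0$ and let $n$ be large. Suppose $H$ has order $n$ and size $m=(1+\eps)n\ln n/\ln\ln n$. Put $N=n\ln n/(\ln\ln n)^2$ and $p=2n/N$. With probability tending to 1, the random graph $G(N,p)$ has minimum degree at least $n$. In any subdivision of $H$ that it contains, at least $m-N$ edges are not subdivided. So the probability that it contains one is at most
\[
N^n\,2^m\,p^{m-N}=\exp\bigl(-(\eps-o(1))\,n\ln n\bigr).
\]
Hence $H$ is not good, and neither is any graph obtained by adding edges to it.

For the lower bound put $s=\lfloor(1-\eps)\ln n/\ln\ln n\rfloor$, $t=s^2$ and $k=\lfloor(1-\eps)n/(s+t)\rfloor$. Let $H$ consist of $k$ disjoint copies of $K_{s,t}$ and enough isolated vertices to have order $n$. Its size is at least $(1-2\eps)n\ln n/\ln\ln n$. We show that it is good.

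Suppose that $\eps n/2$ vertices of a graph each have at least $\eps n/2$ neighbors in a set $S$ of size at most $3sn$. On average, an $s$-subset of $S$ has at least
\begin{equation}\label{kst}
\frac{\eps n}{2}\Bigl(\frac{\eps}{7s}\Bigr)^s\ge n^{\eps-o(1)}\ge t
\end{equation}
common neighbors among these vertices. So there is a $K_{s,t}$ with its smaller side in $S$ and its larger side among these vertices.

Let $G$ have minimum degree at least $n-1$. Take a maximal family of disjoint 1-subdivisions of $K_{s,t}$ in $G$. If it has at least $n/(s+t)$ members, we are done. Otherwise the set $X$ of their vertices has size at most $(s+1)n$.

\step{Case 1.} Suppose $|G|\le3sn$. After removing fewer than $k$ copies of $K_{s,t}$, the minimum degree is still at least $\eps n-1$. So (\ref{kst}) gives $k$ disjoint copies, and $H$ is a subgraph of $G$.

\step{Case 2.} Suppose $|G|>3sn$ and $G-X$ has density less than $n/10$. Then at least half the vertices outside $X$, and so at least $2n$ of them, have at least $n/2$ neighbors in $X$. By (\ref{kst}) we can choose $k$ disjoint copies of $K_{s,t}$ in turn, with their smaller sides in $X$. Indeed, they use only $o(n)$ vertices of $X$ and at most $n$ others. Again $H$ is a subgraph of $G$.

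\step{Case 3.} Suppose $G-X$ has density at least $n/10$. Apply (F) to $G-X$ with $h=\lceil(\ln n)^3\rceil$. By (E), the first outcome gives a 1-subdivision of a complete graph of order at least $n^{1/2-o(1)}$, contrary to the choice of $X$. So by (A), $G$ has an $(hn/200)$-connected minor whose branch sets have at most $h^2$ vertices.

For each $v\in V(H)$ we choose a star in $G$ with $\deg_H(v)\le t$ leaves, so that all vertices of all the stars lie in distinct branch sets. At most $n(t+1)=o(hn)$ branch sets are ever used. So an unused branch set is adjacent to at least $n$ unused ones, and one of its vertices has neighbors in at least $n/h^2\ge t$ of them. Thus the stars exist. Delete from the minor the $n$ branch sets containing their centers. What remains is $10nt$-connected, so by (B) we can join the leaves in pairs as required by $H$.
\qed

\section{Remarks}

A graph of chromatic number more than $d$ has a subgraph of minimum degree at least $d$. So Theorem~\ref{main} also gives an asymptotically sharp Haj\'os-type statement: if $H$ is planar and 3-degenerate, every graph with no subdivision of $H$ is $(1+o(1))|H|$-colorable, even from lists.

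Planarity cannot be dropped from the first case of Theorem~\ref{main}, as the 3-degenerate graph $K_{3,t}$ shows. With high probability, $G(N,3/4)$ has minimum degree $d=(3/4-o(1))N$. Any three of its vertices have $(27/64+o(1))N$ common neighbors and $(36/64+o(1))N$ other neighbors. Deleting the three vertices of degree $t$ from a subdivision of $K_{3,t}$ leaves $t$ components, each containing one neighbor of the first kind or two of the second. So $t\le(15/16+o(1))d$.

The exact conjecture of Diwan is left open. Our proof discards a small fraction of the neighbors of each root, which is not allowed when $H$ has a vertex of degree $d$. Two further questions arise. Can the factor $3/4$ in Theorem~\ref{main} be replaced by 1? Is a large planar graph of order $n$ good whenever $K_{n-1,n-1}$ contains a subdivision of it?

\end{document}
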